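# Eigenvalues of regular polygons: single-valued zeta values and divergence of the 1/N expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nonzero Dirichlet or Neumann eigenvalue of fixed index of the regular $N$-gon of area $\pi$ has an asymptotic expansion in $1/N$ whose $n$-th coefficient is built from single-valued multiple zeta values of weight $n$. The radial Dirichlet case is a conjecture of Berghaus, Georgiev, Monien and Radchenko. We also prove that each of these series diverges for every $N$, contrary to what numerical work had suggested, and that its Borel sum is the exact eigenvalue for large $N$.

## 1. Introduction

Let $\Omega_N$ be the regular $N$-gon of area $\pi$ centred at $0$, and let $\mathbb D$ be the unit disk. A *mode* is a pair $(m,\lambda)$, with $m\in\mathbb Z_{\ge0}$ and $\lambda>0$, such that $J_m(\sqrt\lambda)=0$ (Dirichlet case) or $J_m'(\sqrt\lambda)=0$ (Neumann case). The modes give all nonzero eigenvalues of $\mathbb D$, and $\lambda>m^2$ always holds.

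A function $v$ has *class* $m$ if $v(e^{2\pi i/N}z)=e^{2\pi im/N}v(z)$. For a fixed mode and large $N$, the Laplacian of $\Omega_N$ has exactly one eigenvalue $\Lambda_N$ of class $m$ near $\lambda$. These eigenvalues, counted twice when $m>0$, account for all nonzero eigenvalues of fixed index. Both facts are proved in §4.

Write $\mathcal Z_n$ for the $\mathbb Q$-span of Brown's single-valued multiple zeta values of weight $n$ (see §2). It contains $\zeta(n)$ for odd $n\ge3$, whereas $\mathcal Z_1=\mathcal Z_2=\mathcal Z_4=0$.

### Previous results

For radial Dirichlet modes ($m=0$), Grinfeld and Strang [GS] computed the expansion of $\Lambda_N$ through $N^{-4}$, and Boady [Bo] through $N^{-6}$. Berghaus, Georgiev, Monien and Radchenko [BGMR] proved for these modes that
$$\Lambda_N\sim\lambda\sum_n C_n(\lambda)N^{-n},$$
where $C_n$ is a polynomial whose coefficients are rational combinations of multiple zeta values of weight $n$. Their Conjecture 1 states that $C_n\in\mathcal Z_n[\lambda]$ for all $n$. They proved it for $n\le14$, and for the coefficients of $\lambda^0$ and $\lambda^1$. Dahne, Gómez-Serrano and Pech-Alberich [DGP] made the first terms effective and proved that the first Dirichlet eigenvalue decreases with $N$.

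For radial Neumann modes, Berghaus, Jones, Monien and Radchenko [BJMR, §8.1] found an expansion of the same kind numerically, without proof. Luo and Xie [LX, Theorem 2.8] recently proved an expansion through $N^{-5}$ for the first positive Neumann eigenvalue, which has $m=1$.

Jones [J] studied convergence for the first Dirichlet eigenvalue. From numerical values of the coefficients he predicted that the series converges for $N\ge10$.

### New results

**Theorem A.** *There are*
$$C_n^{\rm Dir}\in\mathcal Z_n[\lambda,m^2],\qquad C_n^{\rm Neu}\in\mathcal Z_n\big[\lambda,m^2,(\lambda-m^2)^{-1}\big]$$
*such that, for either boundary condition and every mode,*
$$\Lambda_N\sim\lambda\sum_{n\ge0}C_nN^{-n}\qquad(N\to\infty).\tag{1}$$
*For $m=0$ we have $C_n^{\rm Neu}\in\mathcal Z_n[\lambda]$. In both cases $C_0=1$ and $C_1=C_2=C_4=0$. Moreover*
$$C_3^{\rm Dir}=4\zeta(3),\qquad C_5^{\rm Dir}=(12-2\lambda)\zeta(5),$$
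$$C_3^{\rm Neu}=-\frac{4m^2}{\lambda-m^2}\zeta(3),\qquad C_5^{\rm Neu}=-\frac{12m^2+2m^2\lambda+4\lambda^2}{\lambda-m^2}\zeta(5).$$

At $m=0$, the polynomial $C_n^{\rm Dir}$ agrees with that of [BGMR] at infinitely many values of $\lambda$, so the two are equal. Thus Theorem A proves their conjecture. It also proves the Neumann pattern observed in [BJMR], and extends both to all non-radial modes. The displayed Neumann terms agree with [BJMR] for $m=0$ and with [LX] for $m=1$.

The signs of the first nonzero corrections give a further consequence. Every Dirichlet eigenvalue of fixed index is eventually strictly decreasing in $N$, and every nonzero Neumann eigenvalue of fixed index is eventually strictly increasing.

**Theorem B.** *For either boundary condition and every mode, the series $\sum C_n\varepsilon^n$ has radius of convergence zero. It is Borel summable, and for all large $N$ the Borel sum of (1) equals $\Lambda_N$. There are constants $K,N_0$, depending on the mode, such that*
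$$\Big|\Lambda_N-\lambda\sum_{n\le M}C_nN^{-n}\Big|\le(KM/N)^{M+1}\qquad(M\ge1,\ N\ge N_0).$$

### Method

Aoki and Ohno [AO], following Ohno and Zagier [OZ], collect multiple polylogarithms into one generating series that solves a second-order differential equation. They then read off zeta values from its connection problem.

Our argument has a similar shape, with single-valued polylogarithms. The second-order equation is the eigenvalue equation itself. Reflection in the boundary extends it to $\mathbb P^1\setminus\{0,1,\infty\}$, and the boundary condition becomes a connection problem between $0$ and $\infty$. This gives Theorem A.

Aoki and Ohno evaluate their series through the poles that its Pochhammer denominators produce in a parameter. Here the analogous poles accumulate at $1/N=0$, and they cause the divergence in Theorem B.

## 2. Single-valued polylogarithms

We use the following theorem of Brown [B1]. There are single-valued real-analytic functions $\mathcal L_v(w)$ on $\mathbb C\setminus\{0,1\}$, indexed by words $v$ in letters $e_0,e_1$, such that
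$$\mathcal L_{e_0^n}=\frac{(\log|w|^2)^n}{n!},\qquad \partial_w\mathcal L_{e_av}=\frac{\mathcal L_v}{w-a},$$
and $\mathcal L_v\to0$ as $w\to0$ when $v$ is not a power of $e_0$. They satisfy the shuffle relations and are linearly independent over $\mathbb C[w,\bar w]$. Their complex span $\mathcal F$ consists exactly of the single-valued linear combinations of products $\mathrm{Li}_v(w)\overline{\mathrm{Li}_{v'}(w)}$ of multiple polylogarithms.

In particular, $\mathcal F$ is stable under $w\mapsto\bar w$ and $w\mapsto1/w$. Near $a\in\{0,1\}$, each $F\in\mathcal F$ is a finite sum
$$F=\sum_jf_jL^j,\qquad L=\log|w-a|^2,\tag{2}$$
with $f_j$ real-analytic at $a$. Call $\sum_j f_j(a)L^j$ the *logarithmic part* of $F$ at $a$, and put $\operatorname{reg}_aF=f_0(a)$.

By definition [B2], $\mathcal Z_n$ is the $\mathbb Q$-span of the real numbers $\operatorname{reg}_1\mathcal L_v$ with $|v|=n$. Put
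$$\mathcal P_n=\sum_{|v|\le n}\mathcal Z_{n-|v|}\,\mathcal L_v,\qquad \mathcal P_n=0\quad(n<0).$$
The shuffle relations give $\mathcal Z_i\mathcal Z_j\subset\mathcal Z_{i+j}$, $\mathcal P_i\mathcal P_j\subset\mathcal P_{i+j}$ and $\operatorname{reg}_a\mathcal P_n\subset\mathcal Z_n$.

The next lemma is due to Schnetz [S, §2]. We include a short proof.

**Lemma 1.** *The space $\mathcal P_n$ is stable under $w\mapsto\bar w$ and $w\mapsto1/w$.*

*Proof.* Define operators on $\mathcal F$ by
$$\partial_wF=\sum_{a=0,1}\frac{D_aF}{w-a},\qquad\partial_{\bar w}F=\sum_{a=0,1}\frac{\bar D_aF}{\bar w-a}.$$
Linear independence and $\partial_w\partial_{\bar w}=\partial_{\bar w}\partial_w$ give $D_a\bar D_b=\bar D_bD_a$. By (2), we have $\operatorname{reg}_aD_aF=f_1(a)=\operatorname{reg}_a\bar D_aF$.

Expanding $F$ in the basis $\mathcal L_v$ gives the following criterion: if $D_0F,D_1F\in\mathcal P_{n-1}$, and $\operatorname{reg}_aF\in\mathcal Z_n$ for one $a$, then $F\in\mathcal P_n$.

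Let $F\in\mathcal P_n$. We use the criterion three times, each time with induction on $n$.

- We have $D_a\bar D_bF=\bar D_bD_aF\in\mathcal P_{n-2}$ and $\operatorname{reg}_b\bar D_bF\in\mathcal Z_{n-1}$. Hence $\bar D_bF\in\mathcal P_{n-1}$.
- The function $F(\bar w)$ has $D_a$-derivative $(\bar D_aF)(\bar w)$ and the same $\operatorname{reg}_0$ as $F$. Hence it lies in $\mathcal P_n$.
- The function $F(1/w)$ has $D_0$-derivative $-(D_0F+D_1F)(1/w)$, has $D_1$-derivative $(D_1F)(1/w)$, and has the same $\operatorname{reg}_1$ as $F$. Hence it lies in $\mathcal P_n$. ∎

Write $\theta=w\partial_w$ and $\bar\theta=\bar w\partial_{\bar w}$. Define a linear map by $I\mathcal L_v=\mathcal L_{e_0v}$, and let $\bar I$ be its conjugate by the substitution $w\mapsto\bar w$. Then $\theta I=\bar\theta\bar I=\mathrm{id}$, and both $I$ and $\bar I$ map $\mathcal P_n$ into $\mathcal P_{n+1}$.

Since $D_1IF=0$, the logarithmic part of $IF$ at $1$ is constant. So $IF$ is always bounded near $1$.

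## 3. The connection problem

Put $\varepsilon=1/N$. The Schwarz–Christoffel map $f:\mathbb D\to\Omega_N$ satisfies $|f'(z)|^2=G^{-1}|1-z^N|^{-4\varepsilon}$, where [BGMR, §3]
$$G=\frac{\Gamma(1+\varepsilon)^2\Gamma(1-2\varepsilon)}{\Gamma(1-\varepsilon)^2\Gamma(1+2\varepsilon)}=\exp\sum_{k\ge3\ \rm odd}\frac{2^{k+1}-4}{k}\zeta(k)\varepsilon^k.\tag{3}$$
With $\Lambda=G\rho$, the eigenvalue equation becomes
$$-\Delta v=\rho\,|1-z^N|^{-4\varepsilon}v\quad\text{on }\mathbb D.\tag{4}$$

Write $z=e^{\varepsilon(s+i\alpha)}$ and $w=z^N=e^{s+i\alpha}$. A function of class $m$ has the form $v=e^{im\varepsilon\alpha}u(w)$. Then (4) reads $\mathcal Hu=0$, where
$$\mathcal H=\partial_s^2+(\partial_\alpha+im\varepsilon)^2+\varepsilon^2\rho q=(2\bar\theta-m\varepsilon)(2\theta+m\varepsilon)+\varepsilon^2\rho q,$$
$$q=|w|^{2\varepsilon}|1-w|^{-4\varepsilon}=\exp\big(\varepsilon(\mathcal L_{e_0}-2\mathcal L_{e_1})\big).$$
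The reflection $w\mapsto1/\bar w$, which is $s\mapsto-s$, preserves $q$. It therefore commutes with $\mathcal H$.

We now treat $\varepsilon,\rho,m$ as indeterminates and work on all of $\mathbb C\setminus\{0,1\}$. Consider the rings
$$\widehat{\mathcal Z}=\prod_{n\ge0}\mathcal Z_n[\rho,m]\,\varepsilon^n\ \subset\ \widehat{\mathcal P}=\prod_{n\ge0}\mathcal P_n[\rho,m]\,\varepsilon^n .$$
A *regular solution* is a series $u=\sum u_n\varepsilon^n\in\widehat{\mathcal P}$ with $\mathcal Hu=0$ and with every $u_n$ bounded near $w=1$.

The logarithmic part of $u_n$ at $0$ is a polynomial in $s$. Its coefficient of $s^j$ is $2^j\operatorname{reg}_0(D_0^ju_n)/j!$, which lies in $\mathcal Z_{n-j}[\rho,m]$. So the logarithmic part of $u$ at $0$ equals $y(\varepsilon s)$ for a series $y\in\widehat{\mathcal Z}[[t]]$. Taking logarithmic parts in $\mathcal Hu=0$ gives Bessel's equation
$$y''+(\rho e^{2t}-m^2)y=0.\tag{5}$$

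**Proposition 2.** *There is a unique regular solution $u^-$ that is odd in $s$ and has $y'(0)=1$. There is a unique regular solution $u^+$ that is even in $s$ and has $y(0)=1$. Put*
$$A(\varepsilon,\rho)=y(0)\ \text{ for }u^-,\qquad B(\varepsilon,\rho)=y'(0)\ \text{ for }u^+ .$$
*Then $A$ and $B$ lie in $\widehat{\mathcal Z}$, are even in $m$, and vanish at $\varepsilon=0$. For $m=0$, $B$ is divisible by $\rho$.*

*Proof.* For $a,b\in\mathbb Q[m]$, the system
$$u=a+\frac\varepsilon2I(V-mu),\qquad V=b+\frac\varepsilon2\bar I(mV-\rho qu)$$
determines $u,V\in\widehat{\mathcal P}$ recursively. They satisfy
$$(2\theta+m\varepsilon)u=\varepsilon V,\qquad(2\bar\theta-m\varepsilon)V=-\varepsilon\rho qu,$$
so $\mathcal Hu=0$. Each $u_n$ with $n\ge1$ is in the image of $I$, so $u$ is regular. Also $u=a+(b-ma)\varepsilon s+O(\varepsilon^2)$.

By Lemma 1, the even and odd parts of $u$ are again regular solutions. For $(a,b)=(0,1)$, the odd part has $y'(0)=1+O(\varepsilon)$. For $(a,b)=(1,m)$, the even part has $y(0)=1+O(\varepsilon)$. These are units of $\widehat{\mathcal Z}$, and dividing by them gives $u^-$ and $u^+$. The leading terms show that $A,B=O(\varepsilon)$.

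For uniqueness, consider the lowest nonzero coefficient of a nonzero regular solution. It is harmonic, its singularity at $1$ is removable, and it grows at most polynomially in $s$. So it is an affine function of $s$. Hence a nonzero odd solution has $y'(0)\neq0$, and a nonzero even solution has $y(0)\ne0$. This proves uniqueness.

The operator $\mathcal H$ is invariant under $(m,w)\mapsto(-m,\bar w)$, so uniqueness gives evenness in $m$. Finally, the construction gives $u^+=1$ when $m=\rho=0$. ∎

We next require $y$ to be the Bessel function that is regular at the centre of the polygon. Put $Y(t)=J_m(\sqrt\lambda\,e^t)$ and $\rho=\lambda e^{2\tau}$. Then $Y(\tau+t)$ solves (5). Define a series $\tau(\varepsilon)=O(\varepsilon)$ by
$$\frac{Y(\tau)}{Y'(\tau)}=A(\varepsilon,\lambda e^{2\tau})\quad\text{(Dirichlet)},\qquad\frac{Y'(\tau)}{Y(\tau)}=B(\varepsilon,\lambda e^{2\tau})\quad\text{(Neumann)}.\tag{6}$$

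By Bessel's equation, the left sides are power series in $\tau$ over a ring $R$:

- In the Dirichlet case, $Y/Y'=\tau+\cdots$ and $R=\mathbb Q[\lambda,m^2]$.
- In the Neumann case, $Y'/Y=(m^2-\lambda)\tau+\cdots$ and $R=\mathbb Q[\lambda,m^2,(\lambda-m^2)^{-1}]$.
- In the Neumann case with $m=0$, both sides of (6) are divisible by $\lambda$. After division the left side is $-\tau+\cdots$, and we take $R=\mathbb Q[\lambda]$.

In each case the left side has a compositional inverse over $R$. Since $A,B=O(\varepsilon)$, iteration gives a unique solution $\tau$, and it lies in the ring $\prod_n\mathcal Z_nR\,\varepsilon^n$. By (3), so does $G$. Define
$$\sum_{n\ge0}C_n\varepsilon^n=G\,e^{2\tau}.\tag{7}$$
These $C_n$ lie in the spaces stated in Theorem A.

## 4. Proof of Theorem A

### 4.1. The series is asymptotic to the eigenvalue

Fix a mode and an integer $M\ge2$. Substitute $\rho=\lambda e^{2\tau}$, and put $\hat u=Y'(\tau)u^-$ in the Dirichlet case and $\hat u=Y(\tau)u^+$ in the Neumann case. By (5) and (6), the logarithmic part of $\hat u$ at $0$ is $Y(\tau+\varepsilon s)$. So, as formal series on $s\le0$,
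$$\hat u=Y(\tau+\varepsilon s)+\sum_nr_n\varepsilon^n .$$

By (2), each $r_n$ and its derivatives are $O(|s|^ke^s)$ as $s\to-\infty$, for some $k$. Near $w=1$, boundedness and (2) show that $\nabla r_n$ grows at most like a power of $|\log|1-w||$. The equation $\mathcal H\hat u=0$ then gives the same bound for $(\partial_s^2+\partial_\alpha^2)r_n$. By parity, $r_n$ (Dirichlet) or $\partial_sr_n$ (Neumann) is constant on $s=0$.

Let $\tau_M$ be the truncation of $\tau$ at degree $M$, and let $\rho_M=\lambda e^{2\tau_M}$. For $0\le\varepsilon\le1/10$, define the function
$$u^M=Y(\tau_M+\varepsilon s)+\sum_{n\le M}r_n\varepsilon^n .$$
Put $\chi=|1-w|^{-4\varepsilon}-1$. With $\rho=\rho_M$ we have exactly
$$\mathcal Hu^M=\varepsilon^2\rho_Me^{2\varepsilon s}\chi\,Y(\tau_M+\varepsilon s)+\sum_{n\le M}\varepsilon^n\mathcal Hr_n .$$
Each $\varepsilon$-derivative of the right side is $O(e^{s/2}|1-w|^{-1/2})$, uniformly on $s\le0$. Its Taylor coefficients at $\varepsilon=0$ vanish through order $M$. Therefore
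$$|\mathcal Hu^M|\le K_M\,\varepsilon^{M+1}e^{s/2}|1-w|^{-1/2}.\tag{8}$$

On $s=0$, the value of $u^M$ (Dirichlet) or of $\partial_su^M$ (Neumann) is a constant of size $O(\varepsilon^{M+1})$. Subtract this constant times $e^s$ from $u^M$. The boundary condition then holds exactly, and (8) still holds.

Now take $\varepsilon=1/N$, $v=e^{im\varepsilon\alpha}u^M$ and $\omega_N=|1-z^N|^{-4\varepsilon}\ge1/2$. By (8),
$$\Delta v+\rho_M\omega_Nv=O\big(\varepsilon^{M-1}|z|^{N/2-2}|1-z^N|^{-1/2}\big).$$
The right side has $L^2(\mathbb D)$ norm $O(\varepsilon^{M-1})$, while $\|v\|_2$ has a positive limit.

The gradient of $v$ has at most logarithmic singularities, at the points $z^N=1$, so Green's formula applies. Thus $v$ lies in the domain of the self-adjoint operator $-\omega_N^{-1}\Delta$ on $L^2(\omega_N\,dA)$, with the given boundary condition. By the spectral theorem, this operator has an eigenvalue of class $m$ equal to
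$$\rho_M+O(\varepsilon^{M-1}).\tag{9}$$

It remains to identify this eigenvalue. We have $\omega_N\to1$ pointwise. The inequality $|1-re^{i\alpha}|\ge|\sin(\alpha/2)|$ shows that $\omega_N$ is bounded in $L^4$ for $N\ge32$. Hence $\omega_N\to1$ in $L^2$. Since $H^1(\mathbb D)\subset L^4$,
$$\Big|\int(\omega_N-1)|g|^2\Big|\le o(1)\,\|g\|_{H^1}^2 .$$
By min–max, each eigenvalue of fixed index converges to the corresponding eigenvalue of the disk.

Let $\mu$ be the multiplicity of $\lambda$ on $\mathbb D$. For large $N$, exactly $\mu$ eigenvalues lie near $\lambda$. The disk eigenspace has $\mu$ distinct angular frequencies, which give distinct classes for large $N$. By (9) and complex conjugation, each of these classes contains an eigenvalue near $\lambda$. So each contains exactly one.

This justifies the definition of $\Lambda_N$ and shows that (9) is $\Lambda_N/G$. Since $M$ is arbitrary, (1) follows from (7).

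### 4.2. The first coefficients

Write $u^\pm=y(\varepsilon s)+r$, and let $\langle\cdot\rangle$ denote the mean over $\alpha$. We compute with formal series on $s\le0$. We have
$$\mathcal Hr=-\varepsilon^2\rho e^{2\varepsilon s}\chi\,y(\varepsilon s),$$
$$\chi=4\varepsilon\sum_{k\ge1}\frac{e^{ks}\cos k\alpha}k+O(\varepsilon^2),\qquad\langle\chi\rangle=4\varepsilon^2\sum_{k\ge1}\frac{e^{2ks}}{k^2}+O(\varepsilon^3).$$
In particular, $\int_{-\infty}^0s^2\langle\chi\rangle\,ds=\zeta(5)\varepsilon^2+O(\varepsilon^3)$.

A decaying harmonic function with constant Dirichlet or Neumann data on $s=0$ vanishes. Hence $r=O(\varepsilon^4)$ for $u^-$ and $r=O(\varepsilon^3)$ for $u^+$. Averaging the equation and integrating it against $y(\varepsilon s)$ gives
$$y(0)\langle r\rangle'(0)-\varepsilon y'(0)\langle r\rangle(0)=-\varepsilon^2\rho\int_{-\infty}^0e^{2\varepsilon s}y(\varepsilon s)\langle\chi u^\pm\rangle\,ds.\tag{10}$$

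For $u^-$ we have $\langle r\rangle(0)=-A$ and $y(\varepsilon s)=\varepsilon s+O(\varepsilon^3)$. So (10) gives
$$A=-\rho\,\zeta(5)\varepsilon^5+O(\varepsilon^6).$$

For $u^+$ we have $\langle r\rangle'(0)=-\varepsilon B$ and $y(\varepsilon s)^2=1+(m^2-\rho)\varepsilon^2s^2+O(\varepsilon^3)$. Solving for the first term of $r$ gives
$$r=-2\rho\varepsilon^3\sum_{k\ge1}\Big(s-\frac1k\Big)\frac{e^{ks}\cos k\alpha}{k^2}+O(\varepsilon^4),\qquad\int_{-\infty}^0\langle\chi r\rangle\,ds=3\rho\zeta(5)\varepsilon^4+O(\varepsilon^5).$$
The condition $|\Omega_N|=\pi$ says that $\int_{-\infty}^0e^{2\varepsilon s}\langle\chi\rangle\,ds=(G-1)/(2\varepsilon)$. So (10) gives
$$B=\tfrac12\rho(G-1)+\rho(m^2+2\rho)\zeta(5)\varepsilon^5+O(\varepsilon^6).$$

By (6), modulo $\varepsilon^6$ we have $\tau=A(\varepsilon,\lambda)$ in the Dirichlet case and $\tau=B(\varepsilon,\lambda)/(m^2-\lambda)$ in the Neumann case. Also $G=1+4\zeta(3)\varepsilon^3+12\zeta(5)\varepsilon^5+O(\varepsilon^6)$. Substituting into (7) completes the proof of Theorem A. ∎

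## 5. An exact equation for complex $N$

Fix a mode and put $x_0=\sqrt\lambda$. From now on, constants may depend on the mode.

### 5.1. Reduction to a strip

Scale and rotate $\Omega_N$ so that it has inradius $1$ and a side on the line $\operatorname{Re}\xi=1$. We now use coordinates $\xi=e^{\varepsilon(s+i\alpha)}$ on the polygon itself. It is given by $s<h(\alpha)$, where $h$ is $2\pi$-periodic and
$$h(\alpha)=-\varepsilon^{-1}\log\cos(\varepsilon\alpha)=\tfrac12\varepsilon\alpha^2+O(\varepsilon^3)\qquad(|\alpha|\le\pi).$$
Parametrize the eigenvalue of $\Omega_N$ by
$$\Lambda=x^2e^{2\varepsilon}\,\frac{\tan\pi\varepsilon}{\pi\varepsilon}.\tag{11}$$
An eigenfunction of class $m$ has the form $e^{im\varepsilon\alpha}u$, where $u$ is $2\pi$-periodic in $\alpha$ and
$$\partial_s^2u+(\partial_\alpha+im\varepsilon)^2u+\varepsilon^2x^2e^{2\varepsilon(s+1)}u=0 .$$

Let $u[k]$ be the $k$-th Fourier coefficient of $u$ on $s=-1$. For $\gamma=(\gamma_k)_{k\ne0}\in\ell^\infty$, define the bilinear form
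$$\begin{aligned}\mathfrak b_\gamma(u,v)={}&\frac1{2\pi}\iint_{-1<s<h}\Big(u_sv_s+(u_\alpha+im\varepsilon u)(v_\alpha-im\varepsilon v)-\varepsilon^2x^2e^{2\varepsilon(s+1)}uv\Big)ds\,d\alpha\\&+\sum_{k\ne0}(|k|+\gamma_k)\,u[k]\,v[-k].\end{aligned}$$
The substitution $s=\sigma+(1+\sigma)h(\alpha)$ turns this into a bounded form on $H^1\big((-1,0)\times\mathbb R/2\pi\mathbb Z\big)$. The function $h$ is holomorphic in $\varepsilon$ with values in the periodic Lipschitz functions. So the form is holomorphic in $(\varepsilon,x,\gamma)$ near $(0,x_0,0)$.

Let $X$ be this $H^1$ space in the Neumann case, and its subspace with zero trace on $\sigma=0$ in the Dirichlet case. Put $X_0=\{u\in X:u[0]=0\}$.

At $(0,x_0,0)$, the form $\mathfrak b_0(u,\bar u)$ is coercive on $X_0$, by Poincaré's inequality. Hence $\mathfrak b_\gamma$ is invertible on $X_0$ throughout a neighbourhood of that point. On this neighbourhood there are unique $U_\gamma,U^*_\gamma\in X$ with
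$$U_\gamma[0]=U_\gamma^*[0]=1,\qquad\mathfrak b_\gamma(U_\gamma,X_0)=0=\mathfrak b_\gamma(X_0,U^*_\gamma).$$
After shrinking the neighbourhood, they are bounded and holomorphic in the parameters. So is
$$T(\varepsilon,x,\gamma)=-\mathfrak b_\gamma(U_\gamma,v),$$
where $v$ is any element of $X$ with $v[0]=1$.

Both $T(\gamma)=-\mathfrak b_\gamma(U_\gamma,U^*_{\tilde\gamma})$ and $T(\tilde\gamma)=-\mathfrak b_{\tilde\gamma}(U_\gamma,U^*_{\tilde\gamma})$ hold. Subtracting gives
$$T(\varepsilon,x,\gamma)-T(\varepsilon,x,\tilde\gamma)=-\sum_{k\ne0}(\gamma_k-\tilde\gamma_k)\,U_\gamma[k]\,U^*_{\tilde\gamma}[-k].\tag{12}$$

In the Dirichlet case, at $\varepsilon=0$ we have $U_\gamma=-\sigma$ and $T=-1$. In the Neumann case, $U_\gamma=1+O(\varepsilon)$, and taking $v=1$ gives $T=O(\varepsilon^2)$. Define
$$\Psi(\varepsilon,x,\gamma)=\begin{cases}\varepsilon xJ_m'(x)-TJ_m(x)&\text{(Dirichlet)},\\ xJ_m'(x)-\varepsilon^{-1}TJ_m(x)&\text{(Neumann)}.\end{cases}$$
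Then $\Psi$ is bounded and holomorphic, and $\Psi=\Psi_0(x)+O(\varepsilon)$ uniformly. Here $\Psi_0$ is $J_m(x)$ or $xJ_m'(x)$ respectively, and it has a simple zero at $x_0$.

The next lemma shows that the first Fourier modes contribute to (12) at a finite order in $\varepsilon$.

**Lemma 3.** *Suppose $x-x_0=O(\varepsilon)$ and $\|\gamma\|_\infty=O(\varepsilon)$. Then $U_\gamma[\pm1]$ and $U^*_\gamma[\mp1]$ both have the form $a_\pm\varepsilon^d(1+O(\varepsilon))$, where*
$$(d,a_\pm)=\begin{cases}(1,\,-1/e)&\text{Dirichlet},\\(2,\,\pm m/e)&\text{Neumann},\ m\ge1,\\(3,\,-\lambda/e)&\text{Neumann},\ m=0.\end{cases}$$

*Proof.* We compare $U_\gamma$ with a function $W$ of $s$ alone. The integrations by parts below are done for real $\varepsilon$, and the results extend by holomorphy.

In the Dirichlet case take $W=-s$. Then $\mathfrak b_\gamma(W,v)=O(\varepsilon^2)\|v\|$ for $v\in X_0$. The trace of $U_\gamma-W$ on $\sigma=0$ is $h=\varepsilon\alpha^2/2+O(\varepsilon^3)$.

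In the Neumann case let $W$ solve
$$W''+\varepsilon^2(x^2e^{2\varepsilon(s+1)}-m^2)W=0,\qquad W(-1)=1,\quad W'(0)=0.$$
For $v\in X_0$, Green's formula gives
$$\mathfrak b_\gamma(U_\gamma-W,v)=\frac1{2\pi}\int_{-\pi}^{\pi}\big(im\varepsilon h'W(h)-W'(h)\big)\,v|_{\sigma=0}\,d\alpha .$$
The bracket is $im\alpha\,\varepsilon^2+O(\varepsilon^3)$ if $m\ge1$. It is $\frac12\lambda\alpha^2\varepsilon^3+O(\varepsilon^4)$ if $m=0$.

The form differs by $O(\varepsilon)$ from its value at $(0,x_0,0)$. So in all cases $U_\gamma-W=\varepsilon^d(\psi+O(\varepsilon))$ in $H^1$, where $\psi$ is harmonic on the flat strip. On $\sigma=0$, the function $\psi$ has, in the three cases, value $\alpha^2/2$, normal derivative $im\alpha$, or normal derivative $\lambda\alpha^2/2$.

For $k\ne0$, the $k$-th Fourier mode of $\psi$ satisfies $\psi_k'=|k|\psi_k$ at $\sigma=-1$, so it is a multiple of $e^{|k|\sigma}$. The Fourier coefficients of $\alpha^2/2$ and $i\alpha$ at $k=\pm1$ are $-1$ and $\pm1$ respectively. This proves the claim for $U_\gamma$.

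Transposing the form replaces $m$ by $-m$ and $\gamma_k$ by $\gamma_{-k}$. This gives the claim for $U_\gamma^*$. ∎

### 5.2. The interior of the polygon

For $k\neq0$ put
$$\nu_k=\frac{|k|}\varepsilon+m\operatorname{sgn}k,\qquad t_{k,j}=\frac{(-x^2/4)^j}{j!\,(\nu_k+1)\cdots(\nu_k+j)},$$
$$\gamma_k(\varepsilon,x)=\varepsilon\left(m\operatorname{sgn}k+\frac{\sum_{j\ge0}2j\,t_{k,j}}{\sum_{j\ge0}t_{k,j}}\right).\tag{13}$$
Let $\gamma^M(\varepsilon,x)$ be the same sequence with both sums restricted to $j\le M$. Put $\Theta_M=\sup_k\sum_{j>M}j|t_{k,j}|$. If $\Theta_0\le1/2$, then
$$\|\gamma\|_\infty,\ \|\gamma^M\|_\infty\le(m+2)|\varepsilon|,\qquad\|\gamma-\gamma^M\|_\infty\le8|\varepsilon|\,\Theta_M.\tag{14}$$
We shall use the fact that a locally bounded, coordinatewise holomorphic map into $\ell^\infty$ is holomorphic.

Fix a small $\delta>0$, and let
$$S=\{0<|\varepsilon|<\delta,\ |\arg\varepsilon|<3\pi/4\}.$$
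The bound $|\nu_k+l|\ge1/(2|\varepsilon|)$ holds for all $l\ge1$ when $\varepsilon\in S$. It also holds for $1\le l\le M$ when $|\varepsilon|<\delta/M$. It gives $|t_{k,j}|\le(K|\varepsilon|)^j/j!$ in the corresponding ranges. Consequently, with constants independent of $M\geq 1$:

- $\gamma$ is holomorphic and $O(\varepsilon)$ on $S$;
- $\gamma^M$ is holomorphic and $O(\varepsilon)$ on the full disk $|\varepsilon|<\delta/M$;
- $\|\gamma-\gamma^M\|_\infty\le(K|\varepsilon|)^{M+1}$ on $S$.

Let $x_N>0$ correspond to $\Lambda_N$ under (11). We claim that for large $N$ and $\varepsilon=1/N$,
$$\Psi\big(\varepsilon,x_N,\gamma(\varepsilon,x_N)\big)=0.\tag{15}$$

For $s<0$, the $k$-th Fourier mode of the eigenfunction $u$ is $c_kJ_{|kN+m|}(x_Ne^{\varepsilon(s+1)})$. For $k\ne0$, the Bessel series shows that the logarithmic derivative of this Bessel function at $s=-1$ is $|k|+\gamma_k$. Green's formula therefore gives
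$$\mathfrak b_\gamma(u,v)=-c_0\,\varepsilon x_NJ_m'(x_N)\,v[0]\qquad(v\in X).$$
Hence $u=u[0]\,U_\gamma$ on the strip, where $u[0]=c_0J_m(x_N)$. An eigenfunction cannot vanish on an open set, so $c_0\ne0$. Thus $TJ_m(x_N)=\varepsilon x_NJ_m'(x_N)$, which is (15).

## 6. Proof of Theorem B

### 6.1. Borel summability

Consider $\Psi(\varepsilon,x,\gamma(\varepsilon,x))$ for $\varepsilon\in S$, and $\Psi(\varepsilon,x,\gamma^M(\varepsilon,x))$ for $|\varepsilon|<\delta/M$. Both equal $\Psi_0(x)+O(\varepsilon)$, uniformly in $M$. For small $\delta$, their $x$-derivatives on a fixed small disk about $x_0$ differ from $\Psi_0'(x_0)$ by at most $|\Psi_0'(x_0)|/2$.

By Rouché's theorem, each has a unique zero in that disk. Call these zeros $x(\varepsilon)$ and $x^M(\varepsilon)$. They are holomorphic in $\varepsilon$. Since $\Psi$ is Lipschitz in $\gamma$, they differ by at most $(K|\varepsilon|)^{M+1}$ on their common domain.

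Define $\Lambda(\varepsilon)$ and $\Lambda^M(\varepsilon)$ from them by (11). By (15), $\Lambda(1/N)=\Lambda_N$ for large $N$. So the Taylor polynomial of $\Lambda^M$ of degree $M$ is $\lambda\sum_{n\le M}C_n\varepsilon^n$.

The function $\Lambda^M$ is bounded on $|\varepsilon|<\delta/M$, independently of $M$. Cauchy's estimates bound its $n$-th Taylor coefficient by $K(M/\delta)^n$. After enlarging $K$, we get
$$\Big|\Lambda(\varepsilon)-\lambda\sum_{n\le M}C_n\varepsilon^n\Big|\le(KM|\varepsilon|)^{M+1}\tag{16}$$
for $\varepsilon\in S$ with $|\varepsilon|\le\delta/(2M)$. For the other $\varepsilon\in S$, the same coefficient bounds give (16) by estimating each term on the left separately.

Watson's theorem (see [So]) states that a holomorphic function satisfying such estimates on a sector of opening greater than $\pi$, bisected by the positive axis, is the Borel sum of its asymptotic series for small $\varepsilon>0$. This proves all of Theorem B except divergence.

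### 6.2. Divergence

Suppose that $\sum C_n\varepsilon^n$ has positive radius of convergence. Its Borel sum is then its ordinary sum. So $\Lambda(\varepsilon)$, and hence $x(\varepsilon)$, extends holomorphically to a disk about $0$. By (11) and $C_1=0$,
$$x(\varepsilon)=x_0(1-\varepsilon)+O(\varepsilon^2).\tag{17}$$

From now on take $x=x(\varepsilon)$. Write $\tilde\gamma$ for $\gamma^M$ with $M=10$, and put
$$E(\varepsilon)=\Psi(\varepsilon,x,\gamma(\varepsilon,x)),\qquad\tilde E(\varepsilon)=\Psi(\varepsilon,x,\tilde\gamma(\varepsilon,x)).$$
On $S$ we have $E=0$, and therefore $\tilde E=O(\varepsilon^{11})$. Since $\tilde E$ is holomorphic at $0$,
$$\tilde E(\varepsilon)=O(\varepsilon^{11})\quad\text{in every direction.}\tag{18}$$
We shall continue the identity $E=0$ to points very close to the poles of the $t_{k,j}$, and contradict (18) there.

**Step 1: continuation.** For a large integer $n$, set
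$$\beta_p=\frac{(\lambda/4)^p}{p!\,(p-1)!},\qquad\eta_n=n^2\beta_{n-m}.$$
Consider the path $1/\varepsilon=-n+i\eta$, for $\eta\ge\eta_n$. On it, $x=x_0+O(1/n)$ and
$$\nu_k=-p+i|k|\eta,\qquad p=p(k)=|k|n-m\operatorname{sgn}k .$$
We have $|\nu_k+l|\ge|p-l|$ for all $l$, and $|\nu_k+p|=|k|\eta$. Hence, for each fixed $L\ge0$, uniformly in $k$ and $\eta$,
$$\sum_{L<j<p}j|t_{k,j}|=O(n^{-L-1}),\qquad\sum_{j>p}j|t_{k,j}|=O(|t_{k,p}|),\qquad|t_{k,p}|\le\Big|\frac x{x_0}\Big|^{2p}\frac{\beta_p}\eta.\tag{19}$$

For $k=\pm1$, the factor $|x/x_0|^{2p}$ is bounded above and below. For $|k|\ge2$, we have $p\ge2n-m$, so the factorials in $\beta_p/\beta_{n-m}$ dominate all other factors. Thus
$$t_{1,p}=O(n^{-2}),\qquad t_{-1,p}=O(n^{-2-4m}),\qquad\sup_{|k|\ge2}p\,|t_{k,p}|=O(n^{-11}).\tag{20}$$
It follows that $\Theta_0=O(1/n)$ along the whole path.

Where $\operatorname{Im}(1/\varepsilon)>0$, we have $|\nu_k+l|\ge\operatorname{Im}(1/\varepsilon)$. So the sums in (13) are holomorphic $\ell^\infty$-valued functions there. On the path, the denominators in (13) are $1+O(1/n)$, and $\gamma=O(\varepsilon)$ by (14). Hence $E$ is holomorphic in a neighbourhood of the path.

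The path lies in $S$ for $\eta>n$. By the identity theorem,
$$E(\varepsilon_n)=0,\qquad\varepsilon_n=(-n+i\eta_n)^{-1}.\tag{21}$$

**Step 2: the contradiction.** Take $\varepsilon=\varepsilon_n$. For $k=1$, the last bound in (19) is an equality up to a factor $1+o(1)$, because $\eta_n\to0$. So $|t_{1,p}|\asymp n^{-2}$. By (13) and (19),
$$\gamma_1-\tilde\gamma_1=2\varepsilon p\,t_{1,p}\,(1+o(1)),\qquad|\gamma_1-\tilde\gamma_1|\asymp n^{-2}.$$
If $m=0$, then $\gamma_{-1}-\tilde\gamma_{-1}=\gamma_1-\tilde\gamma_1$. If $m\ge1$, then $\gamma_{-1}-\tilde\gamma_{-1}=O(n^{-6})$ by (19) and (20). For $|k|\ge2$, the same bounds give $\gamma_k-\tilde\gamma_k=O(n^{-12})$ uniformly.

Insert these estimates into (12). By Cauchy–Schwarz and the trace inequality, the terms with $|k|\ge2$ contribute $O(n^{-12})$. By Lemma 3, in which $a_+^2=a_-^2\ne0$, the terms with $k=\pm1$ do not cancel. Their sum has modulus $\asymp n^{-2-2d}$, with $d\le3$. Hence, for some $c>0$,
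$$|T(\varepsilon_n,x,\gamma)-T(\varepsilon_n,x,\tilde\gamma)|\ge c\,n^{-8}.$$

By (17), $|J_m(x)|\asymp1/n$ in the Dirichlet case, and $|J_m(x)|\asymp1$ in the Neumann case. In both cases the definition of $\Psi$ gives
$$|E(\varepsilon_n)-\tilde E(\varepsilon_n)|\ge c'\,n^{-9}$$
with $c'>0$. By (18) and (21), the left side is $O(n^{-11})$. This is a contradiction for large $n$, and Theorem B is proved. ∎
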